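# Optimal and Delay-Adaptive Algorithms for Smooth and Strongly Convex Asynchronous Optimization

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the minimization of an average of $n$ smooth strongly convex functions, held by workers that answer a server after arbitrary delays. Known guarantees for this problem multiply the condition number $\kappa$, or its square root, by the delay of the slowest worker. We determine the best possible rate for every sequence of delays, up to one logarithmic factor. To each sequence we attach an explicit number $V_K$, its depth after $K$ ticks. No deterministic method can guarantee a relative squared error below $e^{-4V_K}/68$, even if it knows the delays in advance. For equally smooth functions, we give a method that needs no advance information about the delays and has error at most $(\kappa+1)e^{-V_K/(5+5\log n)}$. As a consequence, $\sqrt\kappa$ is multiplied by the root mean square delay instead of the largest delay. When each worker has a known delay bound, a second parameter choice is optimal up to a universal constant. The method is an accelerated primal dual predictor–corrector scheme whose corrections may be postponed indefinitely.

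## 1 Introduction

This paper is about optimization by workers that hold different data and run at different, changing speeds. Each worker receives a point from a server, computes the gradient of its own function there, and reports back when it is done.

If all workers held the same function, the server could ignore the slow ones. With different functions it cannot, because the solution depends on all of them. The server can instead wait for everybody at every iteration, but then one slow worker stops the whole system. We ask how much waiting is necessary.

### 1.1 Formalism

The problem is
$$
\min_{x\in\mathbb R^d} f(x):=\frac1n\sum_{i=1}^n f_i(x),\tag{1}
$$
where $f_i$ is stored on worker $i$, is $\mu$-strongly convex, and is $L_i$-smooth with $L_i>\mu$. We write $x^*$ for the minimizer and set
$$
\kappa=\frac1{n\mu}\sum_iL_i,\qquad \beta_i=\frac{L_i-\mu}{n\mu},\qquad p_i=\frac{\beta_i}{\kappa-1},\qquad \ell=1+\log\frac1{\min_ip_i}.
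$$
We assume $\kappa\ge2$. The weights $p_i$ sum to one. If the $L_i$ are equal, then $p_i=1/n$ and $\ell=1+\log n$.

Time consists of *ticks* $k=0,1,2,\dots$, which may be clock ticks or arrival events. A *schedule* specifies which workers *check in* at each tick. A worker that checks in delivers the value and gradient of its function at the last point it received, and then receives a new point. At tick $0$ all workers check in and deliver their values and gradients at the origin. The schedule is otherwise arbitrary.

### 1.2 Measures of delay

Let $r_i(k)$ be the second most recent check-in of worker $i$ among the ticks $0,\dots,k$, or $0$ if there is only one. The newest gradient of $f_i$ available at tick $k$ was requested at tick $r_i(k)$, so its *staleness* is $\delta_i^k=k-r_i(k)$. For a horizon $K\ge1$, define
$$
\delta_{\rm rms}^2=\frac1K\sum_{k=1}^K\sum_ip_i(\delta_i^k)^2,\qquad \delta_{\rm top}=\frac1K\sum_{k=1}^K\max_i\delta_i^k .
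$$

A schedule has *delay bounds* $\tau_1,\dots,\tau_n\in\mathbb N$ if worker $i$ checks in at least once in any $\tau_i$ consecutive ticks. In that case $\delta_i^k\le2\tau_i$, and we write $\tau_{\max}=\max_i\tau_i$ and $\tau_{\rm rms}^2=\sum_ip_i\tau_i^2$.

## 2 Related Work and Contributions

### 2.1 Related work

**Non-accelerated methods.** The incremental aggregated gradient method (Blatt et al., 2007) uses the newest gradient of each function. It needs $O(\tau_{\max}\kappa)$ ticks per constant reduction of the error (Vanli et al., 2018; Feyzmahdavian and Johansson, 2023). The methods of Mishchenko et al. (2018) and Wu et al. (2022) need no delay bound, but their rates are still set by the most outdated worker. Glasgow and Wootters (2022) treat a stochastic model of delays.

Rates depending on the average delay are known when all workers sample the same function (Cohen et al., 2021; Koloskova et al., 2022; Mishchenko et al., 2022). Their extensions to different functions assume bounded heterogeneity.

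**Accelerated methods.** Nesterov's method with a barrier after each iteration needs $O(\tau_{\max}\sqrt\kappa)$ ticks per constant reduction. Acceleration under delays has also been obtained for random coordinate updates (Hannah et al., 2019) and for a common function (Attia et al., 2025).

Sliding and importance sampling query different summands at different frequencies (Kovalev and Borodich, 2024; Jin et al., 2022). For fixed, known speeds, grouping workers by speed should bring these tools within logarithmic factors of our Corollary 2. However, they prescribe which summand answers next, so an unexpected delay blocks them. Zhang and Jaillet (2025) obtain bounds in terms of averaged update periods, for nonsmooth problems with periods fixed in advance.

**Optimal algorithms.** For a common function, lower bounds are given by the depth of the computation graph (Woodworth et al., 2018). For a common delay $\tau$, the order $\tau\sqrt\kappa$ is necessary (Arjevani et al., 2020). Tyurin and Richtárik (2023) and Tyurin (2025) give optimal time complexities for stochastic problems. In their heterogeneous setting only the average function is assumed smooth, so the entire difficulty can be placed on the slowest worker. That construction is unavailable when each $f_i$ has its own smoothness bound.

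**Table 1.** Ticks needed to reach $\|x-x^*\|^2\le\varepsilon\|x^*\|^2$ for $\varepsilon\le1/\kappa^2$. Constants, initialization and the factor $\log(1/\varepsilon)$ are omitted. The number $\theta$ is defined in (3).

| Algorithm | Ticks | Knowledge of delays |
|---|---|---|
| *Existing methods* | | |
| Aggregated gradient (Vanli et al., 2018) | $\tau_{\max}\kappa$ | $\tau_{\max}$ |
| DAve-RPG (Mishchenko et al., 2018) | $\tau_{\max}\kappa$ | none |
| Nesterov's method with barriers | $\tau_{\max}\sqrt\kappa$ | none |
| *This paper* | | |
| **Corollary 1**, any schedule | $\ell(\delta_{\rm rms}\sqrt\kappa+\delta_{\rm top})$ | none |
| Corollary 1, bounded delays | $\tau_{\rm rms}\sqrt{\kappa\ell}+\tau_{\max}$ | none |
| **Corollary 2** | $1/\theta\lesssim\tau_{\rm rms}\sqrt\kappa+\tau_{\max}$ | all $\tau_i$ |
| Lower bound, Theorem 2 | $1/\theta$ | whole schedule |

### 2.2 Summary of contributions

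As far as we know, the optimal rate for (1) under a general schedule was open. We also know of no accelerated method for this setting that avoids paying the largest delay at each iteration. Our results are the following.

- We define the depth $V_K$ of a schedule and prove that the exponent of convergence is at most $4V_K+O(1)$ on **every** schedule (Theorem 1).
- We give a method whose exponent is at least $V_K/(5\ell)$ on every schedule, using only past check-ins (Corollary 1). The loss $\ell$ cannot be replaced by anything of smaller order than $\sqrt\ell$ (Section 5).
- For known delay bounds, we determine the complexity up to a universal constant (Theorem 2 and Corollary 2).

## 3 Background

### 3.1 Basic formulation of the asynchronous problem

Put $h_i=\frac1{n\mu}f_i-\frac1{2n}\|\cdot\|^2$. This function is convex and $\beta_i$-smooth, and $f/\mu=\frac12\|\cdot\|^2+\sum_ih_i$. Giving each worker a copy of the variable turns (1) into
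$$
\min\Big\{\tfrac12\|x\|^2+\sum_ih_i(x_i)\ :\ x_1=\dots=x_n=x\Big\}.
$$
The optimality conditions are $x^*+\sum_iy_i^*=0$ and $y_i^*=\nabla h_i(x^*)$. A stale gradient is therefore an outdated dual variable.

### 3.2 Lower bounds

Call a worker *silent* on the block of ticks $(r,k]$ if it checks in at most once there. For $0\le r<k$, this is equivalent to $r_i(k)\le r$. No request made to a silent worker during the block is answered during the block.

Let $\beta(r,k)$ be the sum of $\beta_i$ over the workers silent on $(r,k]$. Define the *cost* of a block and the *depth* of the schedule by
$$
c(r,k)=\operatorname{arsinh}\frac1{\sqrt{\beta(r,k)}},\qquad
V_K=\min_{0=k_0<\dots<k_J=K}\ \sum_{j=1}^Jc(k_{j-1},k_j).\tag{2}
$$
A block with no silent worker has infinite cost. Everybody is silent on a block of one tick, so $V_K$ is finite. If all workers check in at every tick, then $V_K=K\operatorname{arsinh}((\kappa-1)^{-1/2})$, which is of order $K/\sqrt\kappa$.

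**Theorem 1 (Every schedule).** Fix a schedule, $K\ge1$, $\mu$ and $L_1,\dots,L_n$, and let $d$ be large enough. For every deterministic algorithm there is an instance of (1) on which its output $x$ at tick $K$ satisfies
$$
\|x-x^*\|^2\ge\tfrac1{68}e^{-4V_K}\|x^*\|^2>0 .
$$

Given $\tau_1,\dots,\tau_n$, let $\theta>0$ be the solution of
$$
\sum_i\beta_i\sinh^2(\theta\tau_i)=1.\tag{3}
$$
Since $\sinh u\ge u$ for $u\ge0$ and $\sinh u\le\frac65u$ on $[0,1]$,
$$
\tau_{\rm rms}\sqrt{\kappa-1}\ \le\ 1/\theta\ \le\ \max\big\{\tfrac65\tau_{\rm rms}\sqrt{\kappa-1},\ \tau_{\max}\big\}.\tag{4}
$$

**Theorem 2 (Fixed speeds).** If worker $i$ checks in exactly at the multiples of $\tau_i$, then Theorem 1 also holds with the bound
$$
\|x-x^*\|^2\ge\tfrac12e^{-4\theta(K+\tau_{\max})}\|x^*\|^2>0 .
$$

The depth is large whenever the staleness is small on average.

**Proposition 1.** Every schedule satisfies $V_K\ge K/(10\max\{\delta_{\rm rms}\sqrt\kappa,\ \delta_{\rm top}\})$.

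### 3.3 Predictor–corrector splitting

Our primal dual viewpoint follows Kovalev, Salim and Richtárik (2020), who showed that Nesterov's acceleration can be applied to a primal dual predictor–corrector method for consensus constraints. Their synchronous method, APAPC, predicts a primal point $x^{k+1/2}$ with the old dual variable $y^k$. Once $y^{k+1}$ is known, it makes a correction of the form
$$
x^{k+1}=x^{k+1/2}-\eta\,(y^{k+1}-y^k).\tag{5}
$$
Gradients are evaluated only at averaged points. The Lyapunov function is a weighted squared distance plus a Bregman divergence at an averaged point. Squared gradient differences are charged to Bregman terms, so no gradient of a conjugate function is needed.

Our method has a similar structure but lets the correction (5) arrive late. Our averaging step and its telescoping inequality are those of gradient extrapolation (Lan and Zhou, 2018); see also Cutkosky (2019) and Joulani et al. (2020). Treating delayed feedback as a prediction error appears in Flaspohler et al. (2021). Zhang and Jaillet (2025) divide a proximal term among prescribed time scales. The new ingredient here is that the weights of the squared distance are lent to workers and recovered online, under a clock that we compare with (2).

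## 4 New Asynchronous Algorithms

### 4.1 An accelerated primal dual algorithm with postponed corrections

By the time a dual variable arrives, the server has moved on, and correcting its current point would not cancel the earlier error. The server therefore sets aside, for each worker, a weighted copy of every predicted point. When the dual variable arrives, it applies (5) to the copy and averages the copy back in. It may keep moving as long as it has not set aside all of its weight.

Let $0=s_{i,0}<s_{i,1}<\dots$ be the check-ins of worker $i$, followed by $\infty$ if there are finitely many. Put $s_{i,-1}=0$. The server sends out averaged points $x_f^k$, with $x_f^0=0$. Define
$$
I_{i,j}=(s_{i,j-1},s_{i,j}],\qquad y_{i,j}=\nabla h_i\big(x_f^{s_{i,j}}\big).
$$
Thus $I_{i,0}$ is empty and $y_{i,-1}=y_{i,0}$ is known at tick $0$. In general, $y_{i,j}$ arrives at tick $s_{i,j+1}$. For $k\in I_{i,j}$ the server predicts $y_{i,j}$ by $\hat y_i^k=y_{i,j-2}$, which it already has.

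> **Algorithm 1: Asynchronous APAPC**
>
> Set $A_0=M=1$ and $Z=x_f^0=0$. Send $x_f^0$ to all workers. For $k=1,2,\dots$:
>
> 1. Choose $A_k\ge A_{k-1}$ and stepsizes $\eta_i^k>0$. Put $\alpha_k=A_k-A_{k-1}$ and $w_i^k=\alpha_k/\eta_i^k$.
> 2. **Correct.** For each worker $i$ that checks in, with $k=s_{i,j+1}$, and each $t\in I_{i,j}$, set
> $$x_i^t=x^t-\eta_i^t(y_{i,j}-y_{i,j-2}),\qquad M\leftarrow M+w_i^t,\qquad Z\leftarrow Z+w_i^tx_i^t .$$
> 3. **Predict.** Set $x^k=\big(Z-\alpha_k\sum_i\hat y_i^k\big)/(M+\alpha_k)$.
> 4. **Set aside.** Set $M\leftarrow M+\alpha_k-\sum_iw_i^k$, and then $Z\leftarrow Mx^k$.
> 5. **Average.** Set $x_f^k=(A_{k-1}x_f^{k-1}+\alpha_kx^k)/A_k$ and send it to the workers that checked in.

Step 2 needs only the sums of $w_i^t$, $w_i^tx^t$ and $\alpha_t$ over a window $I_{i,j}$. The server therefore stores $O(1)$ vectors per worker and does $O(nd)$ arithmetic per tick.

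**Theorem 3 (Asynchronous APAPC).** Suppose that for all $k\le K$,
$$
\sum_i\sum_{t=r_i(k)+1}^kw_i^t<A_k,\tag{C1}
$$
and that for every window $I_{i,j}$ meeting $\{1,\dots,K\}$,
$$
\sum_{t\in I_{i,j},\ t\le K}\alpha_t\eta_i^t\le\frac{A_{s_{i,j-2}}}{4\beta_i}.\tag{C2}
$$
Then
$$
f(x_f^K)-f(x^*)\le\frac{f(0)-f(x^*)+\frac\mu2\|x^*\|^2}{A_K},\qquad
\|x_f^K-x^*\|^2\le\frac{\kappa+1}{A_K}\|x^*\|^2 .
$$

### 4.2 An algorithm nearly optimal on every schedule

We write $A_k=e^{T_k}$ and regard $T_k$ as an internal clock. The server advances it until the gradients become too old as measured on this clock.

Set $T_0=0$ and $a=1/(5\sqrt{(\kappa-1)\ell})$. Let $T_k$ be the largest $T\ge T_{k-1}$ such that
$$
\sum_ip_i\big(T-T_{r_i(k)}\big)^2\le a^2,\qquad \max_i\big(T-T_{r_i(k)}\big)\le\tfrac13.\tag{6}
$$
For $k\in I_{i,j}$, take
$$
\eta_i^k=\big[\,8\beta_i\ell\,(a+T_k-T_{s_{i,j-1}})\,\big]^{-1}.\tag{7}
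$$
Both rules use only the check-ins up to tick $k$.

**Corollary 1 (Arbitrary unknown delays).** With the parameters (6)–(7), for every schedule and every $K\ge1$,
$$
\|x_f^K-x^*\|^2\le(\kappa+1)e^{-T_K}\|x^*\|^2,\qquad
T_K\ge\frac{V_K}{5\ell}\ge\frac K{50\,\ell\max\{\delta_{\rm rms}\sqrt\kappa,\ \delta_{\rm top}\}} .
$$
If the schedule has delay bounds $\tau_i$, then also $T_K\ge K/\max\{10\tau_{\rm rms}\sqrt{\kappa\ell},\ 6\tau_{\max}\}$.

The exponents in Theorem 1 and Corollary 1 differ by the factor $20\ell$, on every schedule and at every horizon.

### 4.3 An optimal algorithm for known delay bounds

**Corollary 2 (Known delay bounds).** Let $\gamma=\theta/6$, $A_k=e^{\gamma k}$ and $\eta_i^k=(4\beta_i\gamma\tau_ie^{2\gamma\tau_i})^{-1}$. On every schedule with delay bounds $\tau_i$,
$$
\|x_f^K-x^*\|^2\le(\kappa+1)e^{-\theta K/6}\|x^*\|^2 .
$$

Charge $\tau_{\max}$ ticks for the initial gradients. For $\varepsilon\le1/\kappa^2$, Theorem 2 and Corollary 2 then show that the worst-case time to reach $\|x-x^*\|^2\le\varepsilon\|x^*\|^2$ is
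$$
\Theta\big(\tau_{\max}+\theta^{-1}\log(1/\varepsilon)\big),
$$
with universal constants.

## 5 Examples and Limitations

In both examples the $L_i$ are equal.

**A moving straggler.** Let $n\ge3$. The workers take turns being absent for $\tau$ consecutive ticks, while all others check in at every tick. Every worker has a delay bound larger than $\tau$, and a method with barriers completes $O(1)$ iterations per $\tau$ ticks.

At any tick, at most two workers have staleness above one, and no staleness exceeds $\tau+1$. Hence $\delta_{\rm rms}=O(1+\tau/\sqrt n)$ and $\delta_{\rm top}=O(\tau)$. For $n=\kappa=\tau^2$, Corollary 1 gives $O(\sqrt\kappa\log\kappa\cdot\log(\kappa/\varepsilon))$ ticks. The best earlier bound in Table 1 is $O(\kappa\log(\kappa/\varepsilon))$.

**Some loss relative to the depth is necessary.** Take $n\ge2$, $\kappa\ge n+1$ and the periodic schedule with $\tau_i=\lceil\sqrt{n/i}\rceil$. If worker $i$ is silent on a block of length $b$, then $b<2\tau_i\le4\sqrt{n/i}$. So a block of finite cost has $b<4\sqrt n$ and $\beta(r,k)\le16(\kappa-1)/b^2$.

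Since $\operatorname{arsinh}u\ge\frac45\min\{u,1\}$, we get $V_K\ge K/(5\sqrt{\kappa-1})$. On the other hand, $\tau_{\rm rms}^2\ge\log n$. By (4) and Theorem 2, no deterministic algorithm has an exponent above $(20+o(1))V_K/\sqrt{\log n}$ as $K\to\infty$.

**Limitations.** The best possible loss relative to $V_K$ lies between order $\sqrt\ell$ and order $\ell$, and we do not determine it. This loss is a factor in the exponent. It becomes the same factor in time when $V_K$ grows linearly. We assume exact gradients, one gradient per job, and a schedule that the algorithm does not control.

# Appendix

## A Formal Definition of Asynchronous Algorithms

A deterministic algorithm may depend on $d$, $\mu$, the $L_i$, $K$ and the entire schedule. At tick $0$ it receives $f_i(0)$ and $\nabla f_i(0)$ for all $i$. If it sends $x$ to worker $i$ at tick $s_{i,j}$, it receives $f_i(x)$ and $\nabla f_i(x)$ at tick $s_{i,j+1}$.

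The points sent at tick $k$, and the output if $k=K$, are arbitrary functions of the replies received up to and including that tick. Different workers may receive different points. No span restriction is imposed.

## B Proofs of Theorems 1 and 2 (Lower Bounds)

We modify the chain quadratic of Nesterov (2004) and divide its links among workers, as Arjevani and Shamir (2015) do for synchronous machines. The first lemma is a resisting oracle argument in the manner of Nemirovski and Yudin (1983).

Let $Q$ be a finite set of coordinates. Give each $u\in Q$ a *release tick* $\rho(u)\in\{0,\dots,K+1\}$, and put $E_k=\operatorname{span}\{e_u:\rho(u)\le k\}$. Call functions $\tilde f_1,\dots,\tilde f_n$ on $\mathbb R^Q$ *causal* if:

- $\nabla\tilde f_i(0)\in E_0$ for all $i$;
- $\nabla\tilde f_i(E_s)\subseteq E_{s'}$ whenever $s<s'\le K$ are consecutive check-ins of worker $i$.

**Lemma 1.** Let the $\tilde f_i$ be causal, $\mu$-strongly convex and $L_i$-smooth, and let $\tilde x$ minimize their average. Let $d\ge|Q|+n(K+1)+1$. For every deterministic algorithm there is an instance of (1) with $\|x^*\|=\|\tilde x\|$ on which the output satisfies
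$$
\|x-x^*\|^2\ge\sum_{u:\,\rho(u)=K+1}\tilde x_u^2 .
$$

*Proof.* For a matrix $U\in\mathbb R^{d\times Q}$ with orthonormal columns, put
$$
f_i(x)=\tilde f_i(U^\top x)+\tfrac\mu2\|x-UU^\top x\|^2 .
$$
These functions have the required constants, and $x^*=U\tilde x$.

We choose $U$ during the run. At the start of tick $k$, choose the columns with release tick $k$ orthonormal, and orthogonal to all earlier columns and all points sent so far. Choose the columns with release tick $K+1$ in the same way after the run, and also orthogonal to the output. The dimension is large enough for this.

A point $x$ sent at tick $s$ then has $U^\top x\in E_s$, whatever the later choices are. By causality, $f_i(x)$ and
$$
\nabla f_i(x)=U\nabla\tilde f_i(U^\top x)+\mu(x-UU^\top x)
$$
involve only columns chosen by the tick of delivery. The same holds for the replies at tick $0$. So all replies are well defined and agree with the final instance. The output is orthogonal to the columns with release tick $K+1$, which gives the bound. ∎

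*Proof of Theorem 1.* Take a partition attaining $V_K$ and prepend the block $\{0\}$, on which everybody is silent. Write the result as $-1=k_0<k_1=0<\dots<k_J=K$. Let $S_j$ be the set of workers silent on $(k_{j-1},k_j]$. Put
$$
b_j=\sum_{i\in S_j}\beta_i>0,\qquad \sigma_j=(1+b_j)^{-1/2}\quad(1\le j\le J),\qquad \sigma_0=\sigma_{J+1}=1 .
$$
Let $Q=\{0,\dots,J\}$ and $\rho(j)=k_j+1$. For $x\in\mathbb R^Q$ write $v_j=x_j/\sqrt{\sigma_j+\sigma_{j+1}}$, and define
$$
\frac{\tilde f_i(x)}\mu=\frac12\|x\|^2-2v_0+\frac{n\beta_i}4\sum_{j:\,i\in S_j}\sigma_j(v_j-v_{j-1})^2 .
$$

*Constants.* The last sum is at most $2\sum_{j=1}^J\sigma_j(v_j^2+v_{j-1}^2)\le2\|x\|^2$. So the Hessian of $\tilde f_i$ lies between $\mu I$ and $\mu(1+n\beta_i)I=L_iI$.

*Causality.* The linear term involves only coordinate $0$, which is released at tick $0$. Let $s<s'$ be consecutive check-ins of worker $i$, and let $x\in E_s$. The $j$-th term of the sum has a nonzero gradient at $x$ only if $\rho(j-1)\le s$, that is, $s>k_{j-1}$. Since $i\in S_j$, the ticks $s$ and $s'$ cannot both lie in $(k_{j-1},k_j]$. Hence $s'\ge\rho(j)$, and that gradient lies in $E_{s'}$.

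*The minimizer.* The average of the $\tilde f_i/\mu$ is
$$
\frac12\sum_{j=0}^J(\sigma_j+\sigma_{j+1})v_j^2-2v_0+\frac12\sum_{j=1}^J\lambda_j(v_j-v_{j-1})^2,\qquad
\lambda_j=\frac{b_j\sigma_j}2=\frac{1-\sigma_j^2}{2\sigma_j}.
$$
Take $v_0=1$ and $v_j=\frac{1-\sigma_j}{1+\sigma_j}v_{j-1}$. Then
$$
\lambda_j(v_{j-1}-v_j)=(1-\sigma_j)v_{j-1}=(1+\sigma_j)v_j .
$$
The partial derivative in $v_j$ is therefore
$$
(\sigma_j+\sigma_{j+1})v_j-(1+\sigma_j)v_j+(1-\sigma_{j+1})v_j=0 .
$$
The conventions $\sigma_0=\sigma_{J+1}=1$ make this formula valid at both ends. So this point is $\tilde x$.

*The error.* Stationarity along the ray through $\tilde x$ gives $\|\tilde x\|^2+\sum_j\lambda_j(v_j-v_{j-1})^2=2$, so $\|\tilde x\|^2\le2$. Also, $\sigma_j=\tanh(\operatorname{arsinh}b_j^{-1/2})$, which gives
$$
\frac{1-\sigma_j}{1+\sigma_j}=\exp\big(-2\operatorname{arsinh}b_j^{-1/2}\big).
$$
Since $b_1=\kappa-1\ge1$,
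$$
\tilde x_J^2\ge v_J^2\ge(1+\sqrt2)^{-4}e^{-4V_K}\ge\tfrac1{68}e^{-4V_K}\|\tilde x\|^2 .
$$
As $\rho(J)=K+1$, Lemma 1 completes the proof. ∎

*Proof of Theorem 2.* Write $\tau=\tau_{\max}$ and $q=e^{-2\theta}$. Let $Q=\{1-\tau,\dots,2K+\tau\}$ and $\rho(u)=\min\{\max\{u,0\},K+1\}$. For a vector $g\in E_0$ chosen below, define
$$
\frac{\tilde f_i(x)}\mu=\frac12\|x\|^2-\langle g,x\rangle+\frac{n\beta_i}8\Big[\sum_{u,\,u+\tau_i\in Q}(x_u-x_{u+\tau_i})^2+(1-q^{\tau_i})\sum_{u\in Q,\ u+\tau_i\notin Q}x_u^2\Big].
$$
The bracket is at most $4\|x\|^2$, so $\tilde f_i$ has the required constants. The family is causal, since $\tilde f_i$ couples only coordinates at distance $\tau_i$ and $s'=s+\tau_i$.

Put $\tilde x_u=q^u$. For $u\ge1$, the $u$-th partial derivative of the average of the $\tilde f_i/\mu$ at $\tilde x$ is
$$
q^u\Big[1+\sum_i\frac{\beta_i}4(2-q^{\tau_i}-q^{-\tau_i})\Big]=q^u\Big[1-\sum_i\beta_i\sinh^2(\theta\tau_i)\Big]=0 .
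$$
Choose $g$ so that the partial derivatives with $u\le0$ vanish too. Then $\tilde x$ is the minimizer.

The coordinates $u>K$ form the second half of $Q$. Their values are those of the first half multiplied by $q^{K+\tau}$. They therefore carry at least the fraction $\frac12q^{2(K+\tau)}$ of $\|\tilde x\|^2$. Apply Lemma 1. ∎

## C Proof of Proposition 1

Take a partition attaining $V_K$. Let its $j$-th block have length $m_j$, and put $b_j=\beta(k_{j-1},k_j)>0$. A worker silent on this block has $\delta_i^k\ge k-k_{j-1}$ at each of its ticks $k$. Summing over the ticks gives
$$
\sum_jb_jm_j^3\le3\kappa K\delta_{\rm rms}^2,\qquad \sum_jm_j^2\le2K\delta_{\rm top}.
$$
The cost of block $j$ is at least $\frac45\min\{b_j^{-1/2},1\}$.

Suppose first that the blocks with $b_j\ge1$ cover at least $K/2$ ticks. Hölder's inequality over these blocks gives
$$
(K/2)^3\le\Big(\sum b_jm_j^3\Big)\Big(\sum b_j^{-1/2}\Big)^2 .
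$$
Hence $V_K\ge\frac45K/(\sqrt{24\kappa}\,\delta_{\rm rms})\ge K/(10\sqrt\kappa\,\delta_{\rm rms})$.

Otherwise the blocks with $b_j<1$ cover at least $K/2$ ticks. By the Cauchy–Schwarz inequality there are at least $K/(8\delta_{\rm top})$ of them. Hence $V_K\ge K/(10\delta_{\rm top})$. ∎

## D Proof of Theorem 3 (Asynchronous APAPC)

For each worker, let $J_i$ be the first index with $s_{i,J_i}\ge K$. In this appendix we replace $s_{i,J_i}$ by $K$ in the definitions of $I_{i,J_i}$ and $y_{i,J_i}$. The run up to tick $K$ is unaffected, because it never uses $y_{i,J_i}$. The windows $I_{i,1},\dots,I_{i,J_i}$ now partition $\{1,\dots,K\}$. Define
$$
R_i=\sum_{j=1}^{J_i}\sum_{t\in I_{i,j}}\Big[\alpha_t\langle y_{i,j},x^*-x^t\rangle+\frac{\alpha_t\eta_i^t}2\|y_{i,j}-y_{i,j-2}\|^2\Big].
$$

**Lemma 2.** If (C1) holds, then
$$
0\le\frac{A_K}2\big(\|x^*\|^2-\|x_f^K\|^2\big)+\sum_iR_i .
$$

*Proof.* Call a pair $(i,t)$ *pending* from Step 4 of tick $t$ until it is processed in Step 2. After tick $k$, the pending pairs are those with $r_i(k)<t\le k$. By induction, $M$ plus their total weight equals $A_k$. So (C1) keeps $M$ positive. With $z=Z/M$, consider
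$$
\Psi=\frac M2\|z-x^*\|^2+\sum_{(i,t)\text{ pending}}\frac{w_i^t}2\|x^t-x^*\|^2 .
$$
Initially $\Psi=\frac12\|x^*\|^2$. We bound its increase in each step.

*Step 2.* Let $t\in I_{i,j}$ and $e=y_{i,j}-\hat y_i^t=y_{i,j}-y_{i,j-2}$. Since $w_i^t\eta_i^t=\alpha_t$, moving the copy from $x^t$ to $x^t-\eta_i^te$ changes its term by
$$
\alpha_t\langle e,x^*-x^t\rangle+\frac{\alpha_t\eta_i^t}2\|e\|^2.\tag{8}
$$
Merging the copy into the weighted mean $z$ does not increase $\Psi$, by convexity.

*Step 3.* The point $x^k$ minimizes
$$
\psi(x)=\frac M2\|x-z\|^2+\frac{\alpha_k}2\|x\|^2+\alpha_k\sum_i\langle\hat y_i^k,x\rangle .
$$
Thus $\frac{M+\alpha_k}2\|x^k-x^*\|^2=\psi(x^*)-\psi(x^k)$. Replacing $(M,z)$ by $(M+\alpha_k,x^k)$ therefore increases $\Psi$ by at most
$$
\frac{\alpha_k}2\big(\|x^*\|^2-\|x^k\|^2\big)+\alpha_k\sum_i\langle\hat y_i^k,x^*-x^k\rangle.\tag{9}
$$

*Step 4.* This step divides the weight at $x^k$ among several copies and leaves $\Psi$ unchanged.

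After tick $K$, apply Step 2 to all pairs still pending, for the analysis only. Every pair $(i,t)$ has now contributed (8) exactly once, and $\Psi$ is still nonnegative. In the sum of (8) and (9), the inner products with $\hat y_i^t$ cancel. We obtain
$$
0\le\frac12\|x^*\|^2+\sum_{t=1}^K\frac{\alpha_t}2\big(\|x^*\|^2-\|x^t\|^2\big)+\sum_iR_i .
$$
Finally, $1+\sum_t\alpha_t=A_K$ and $A_Kx_f^K=\sum_t\alpha_tx^t$. Convexity gives $A_K\|x_f^K\|^2\le\sum_t\alpha_t\|x^t\|^2$, and the claim follows. ∎

**Lemma 3.** If (C2) holds, then
$$
R_i\le h_i(0)-h_i(x^*)-A_K\big(h_i(x_f^K)-h_i(x^*)\big).
$$

*Proof.* Drop the index $i$. Put
$$
B_j=A_{s_j},\qquad q_j=x_f^{s_j},\qquad H_j=h(q_j)-h(x^*),\qquad D_j=\|y_j-y_{j-1}\|^2 .
$$
Note that $D_0=0$. Step 5 gives $\sum_{t\in I_j}\alpha_tx^t=B_jq_j-B_{j-1}q_{j-1}$. Hence
$$
\sum_{t\in I_j}\alpha_t\langle y_j,x^*-x^t\rangle=(B_j-B_{j-1})\langle y_j,x^*-q_j\rangle+B_{j-1}\langle y_j,q_{j-1}-q_j\rangle .
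$$
Here $y_j=\nabla h(q_j)$, and $h$ is convex and $\beta$-smooth. Therefore (Nesterov, 2004, Theorem 2.1.5)
$$
\langle y_j,x^*-q_j\rangle\le-H_j,\qquad \langle y_j,q_{j-1}-q_j\rangle\le H_{j-1}-H_j-\frac{D_j}{2\beta}.
$$
It follows that
$$
\sum_{t\in I_j}\alpha_t\langle y_j,x^*-x^t\rangle\le B_{j-1}H_{j-1}-B_jH_j-\frac{B_{j-1}D_j}{2\beta}.\tag{10}
$$

Next, $\frac12\|y_j-y_{j-2}\|^2\le D_j+D_{j-1}$. By (C2) and $B_{j-2}\le B_{j-1}$,
$$
\sum_{j=1}^J\sum_{t\in I_j}\frac{\alpha_t\eta^t}2\|y_j-y_{j-2}\|^2\le\sum_{j=1}^J\frac{B_{j-2}}{4\beta}(D_j+D_{j-1})\le\sum_{j=1}^J\frac{B_{j-1}D_j}{2\beta}.
$$
Adding this to the sum of (10) over $j$ gives $R\le B_0H_0-B_JH_J$. This is the claim, since $B_0=1$, $q_0=0$ and $s_J=K$. ∎

*Proof of Theorem 3.* Combine Lemmas 2 and 3 with $f/\mu=\frac12\|\cdot\|^2+\sum_ih_i$:
$$
\frac{A_K}\mu\big(f(x_f^K)-f(x^*)\big)\le\sum_i\big(h_i(0)-h_i(x^*)\big)=\frac{f(0)-f(x^*)}\mu+\frac12\|x^*\|^2 .
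$$
The distance bound follows because $f$ is $\mu$-strongly convex and $\kappa\mu$-smooth. ∎

## E Proof of Corollary 1 (Arbitrary Unknown Delays)

For $k\ge1$ we have $r_i(k-1)\le r_i(k)\le k-1$. By induction, $T=T_{k-1}$ satisfies (6), so $T_k$ is well defined. By maximality, at least one constraint in (6) is an equality at $T_k$.

Write $a_i^k=T_k-T_{r_i(k)}$. Then $a_i^0=0$, and for all $k$,
$$
0\le a_i^k\le\min\{1/3,\ a/\sqrt{p_i}\}.\tag{11}
$$

**Lemma 4.** The parameters (6)–(7) satisfy (C1) and (C2).

*Proof.* Let $r_i(k)<t\le k$ and $t\in I_{i,j}$. Since $r_i(k)$ is a check-in before $t$, we have $s_{i,j-1}\ge r_i(k)$. Thus $1/\eta_i^t\le8\beta_i\ell(a+a_i^k)$. The sum of $\alpha_t$ over these $t$ is $A_k(1-e^{-a_i^k})\le A_ka_i^k$.

By (6) and the Cauchy–Schwarz inequality, the left side of (C1) is at most
$$
8\ell(\kappa-1)A_k\sum_ip_ia_i^k(a+a_i^k)\le16\,\ell(\kappa-1)a^2A_k=\tfrac{16}{25}A_k .
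$$

For (C2), put $s=s_{i,j-1}$ and let $k$ be the last tick of $I_{i,j}$ not exceeding $K$. Then $r_i(k)\le s$ and $r_i(s)=s_{i,j-2}$. By (11),
$$
T_k-T_s\le a/\sqrt{p_i},\qquad A_k\le e^{2/3}A_{s_{i,j-2}}\le2A_{s_{i,j-2}} .
$$
For $t\le k$ we have $\alpha_t\le A_k(T_t-T_{t-1})$. Comparing a sum with an integral gives
$$
\sum_{t=s+1}^k\alpha_t\eta_i^t\le\frac{A_{s_{i,j-2}}}{4\beta_i\ell}\sum_{t=s+1}^k\frac{T_t-T_{t-1}}{a+T_t-T_s}\le\frac{A_{s_{i,j-2}}}{4\beta_i\ell}\log\big(1+p_i^{-1/2}\big).
$$
The logarithm is at most $\ell$. ∎

**Lemma 5.** For every $k\ge1$ there is $r\in\{0,\dots,k-1\}$ with $T_k-T_r\ge c(r,k)/(5\ell)$.

*Proof.* Suppose first that $a_i^k=1/3$ for some $i$, and take $r=r_i(k)$. Worker $i$ is silent on $(r,k]$, so $\beta(r,k)\ge\beta_i\ge p_i$. Hence
$$
c(r,k)\le\log(1+\sqrt2)+\tfrac12\log(1/p_i)\le\ell .
$$
The claim follows from $T_k-T_r=1/3$.

Otherwise $\sum_ip_i(a_i^k)^2=a^2$. Number the workers so that $r_1(k)\le\dots\le r_n(k)$, and put $P_m=p_1+\dots+p_m$. Then
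$$
\sum_m\frac{p_m}{P_m}\le1+\log\frac1{p_1}\le\ell,\qquad
a^2=\sum_m\frac{p_m}{P_m}\cdot P_m(a_m^k)^2 .
$$
So some $m$ satisfies $P_m(a_m^k)^2\ge a^2/\ell$. Take $r=r_m(k)$. Workers $1,\dots,m$ are silent on $(r,k]$, so $\beta(r,k)\ge(\kappa-1)P_m$. Therefore
$$
T_k-T_r=a_m^k\ge\frac1{5\ell\sqrt{(\kappa-1)P_m}}\ge\frac{c(r,k)}{5\ell}.\qquad∎
$$

*Proof of Corollary 1.* The error bound follows from Lemma 4 and Theorem 3.

Apply Lemma 5 at $k=K$, then at the resulting $r$, and continue until $0$ is reached. This produces a partition of $(0,K]$ whose total cost is at most $5\ell T_K$. Thus $T_K\ge V_K/(5\ell)$, and Proposition 1 gives the next inequality.

Now suppose the schedule has delay bounds, and let $\nu=1/\max\{10\tau_{\rm rms}\sqrt{\kappa\ell},\ 6\tau_{\max}\}$. If $k$ were the first tick with $T_k<\nu k$, then
$$
a_i^k<\nu(k-r_i(k))\le2\nu\tau_i\quad\text{for all }i .
$$
Since $2\nu\tau_{\rm rms}\le a$ and $2\nu\tau_{\max}\le1/3$, both constraints in (6) would be strict. This contradicts the maximality of $T_k$. Hence $T_K\ge\nu K$. ∎

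## F Proof of Corollary 2 (Known Delay Bounds)

Let $k$ be the last tick of $I_{i,j}$ not exceeding $K$. Then $k-s_{i,j-1}\le\tau_i$ and $k-s_{i,j-2}\le2\tau_i$. Hence
$$
\sum_{t\in I_{i,j},\ t\le K}\alpha_t\le\gamma\tau_iA_k\le\gamma\tau_ie^{2\gamma\tau_i}A_{s_{i,j-2}} .
$$
Multiplying by the constant stepsize of worker $i$ gives (C2).

For (C1), note that $A_k-A_{r_i(k)}\le2\gamma\tau_iA_k$ for every $k$. Also, $\sinh6u=2\sinh3u\cosh3u\ge3ue^u$ for $u\ge0$. By (3),
$$
\sum_i\sum_{t=r_i(k)+1}^kw_i^t\le8A_k\sum_i\beta_i\big(\gamma\tau_ie^{\gamma\tau_i}\big)^2\le\frac89A_k\sum_i\beta_i\sinh^2(\theta\tau_i)=\frac89A_k .
$$
Theorem 3 now applies with $A_K=e^{\theta K/6}$. ∎
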